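\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\subperm}{subperm}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\PD}{PD}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the length of Brownian and stable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Maazoun realized the Brownian separable permuton as the image of Lebesgue measure on the graph of a random function, and bounded the length of its support by $\sqrt2$. We extend his construction to every stable permuton, with any index $\alpha\in(1,2]$ and any driving permuton $\nu$. Outside two trivial cases, the permuton turns out to be exactly the one-dimensional Hausdorff measure on the graph. The Brownian separable, skew Brownian and meandric permutons are even equal to the one-dimensional Hausdorff measure on their closed supports, which therefore have length $1$. For $\alpha<2$ the support of the stable permuton has dimension $\max(1,d/\alpha)$, where $d$ is the essential supremum of the dimension of the support of $\nu$.
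\end{abstract}
\maketitle

\section{Introduction}
We write $\mathfrak S_k$ for the set of permutations of $\{1,\dots,k\}$. A family of $k$ points in the plane with distinct abscissas and distinct ordinates has a \emph{pattern} in $\mathfrak S_k$, obtained by reading the ranks of the ordinates from left to right. We denote by $\HH^s$ the Hausdorff measure defined from the sums $\sum(\diam U_i)^s$, and we call $\HH^1$ the \emph{length}. Dimension means Hausdorff dimension, and supports are closed.

\subsection{Limits of permutations}
A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Permutons, with the weak topology, are the limits of large permutations \cite{HKMRS}. For a random permuton $\mu$, let $\subperm_k(\mu)$ be the pattern of $k$ points which, given $\mu$, are i.i.d.\ with law $\mu$. The laws of these patterns determine the law of $\mu$ \cite{BBFGMP}.

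A permuton gives mass at most $\diam U$ to a set $U$. Hence
\begin{equation}\label{eq:lower}
\mu(A)\le\HH^1(A)\qquad\text{for every Borel set }A.
\end{equation}
In particular its support has length at least $1$. The diagonal and antidiagonal permutons have supports of length $\sqrt2$. We shall see that many universal random permutons achieve equality in \eqref{eq:lower}.

\subsection{The case of Brownian and stable permutons}
The Brownian separable permuton is the limit of uniform separable permutations \cite{BBFGP}. Other substitution-closed classes lead to its biased versions $\mu^p$, $p\in(0,1)$, and to the \emph{stable permutons} $\mu^{\alpha,\nu}$, where $\alpha\in(1,2)$ and $\nu$ is a random permuton \cite{BBFGMP}. These objects were first defined by the laws of their patterns, which we recall in Section~\ref{sec:defs}.

The main theorem of Maazoun \cite[Thm.~1.3]{Maa} constructs $\mu^p$ as $(\Id,\varphi)_*\Leb$, where $\varphi$ is read off a signed Brownian excursion. He deduces that the support is totally disconnected and has length at most $\sqrt2$ \cite[Thm.~1.5]{Maa}. This is still the bound recorded in the recent survey \cite[\S7.3.3]{BFW}. He also conjectures that stable permutons can be constructed from a stable tree carrying a copy of $\nu$ at each branching point.

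In another direction, Borga \cite{Bor} extended the construction to the \emph{skew Brownian permutons} $\mu_{\rho,q}$. They include the Baxter permuton, and the family $(\mu^p)$ is the case $\rho=1$. For $\rho<1$ they can be built from two space-filling SLE curves, and so can the \emph{meandric permuton}. Borga, Gwynne and Sun \cite[\S1.5.2]{BGS} proved that the supports of such permutons have dimension $1$. To our knowledge, their length was not known to be finite.

\subsection{The decorated stable tree}
Fix $\alpha\in(1,2]$ and a random permuton $\nu$. Let $T$ be the $\alpha$-stable tree, with root $o$ and mass measure $\lambda$. For $\alpha=2$ it is the Brownian continuum random tree. Let $T_v$ be the set of descendants of $v\in T$, including $v$. The connected components of $T_v\setminus\{v\}$ are the \emph{branches} at $v$. A \emph{leaf} has no branch, and a \emph{branching point} has at least two.

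Given $T$, attach to the branching points $b$ independent copies $\nu_b$ of $\nu$. Given these, attach to each branch $C$ at $b$ an independent \emph{mark} $(X^1_C,X^2_C)$ of law $\nu_b$. Two distinct leaves $u,v$ lie in distinct branches $C\ni u$ and $C'\ni v$ at their most recent common ancestor. For $j=1,2$ we put
\[u\prec_j v\iff X^j_C<X^j_{C'}.\]
Almost surely this defines two total orders on the leaves.

We set $p=\Pb(\subperm_2(\nu)=12)$. We have $p\in\{0,1\}$ only when $\nu$ is almost surely the antidiagonal or almost surely the diagonal.

\subsection{Construction of the permuton}
For a leaf $v$, define
\[\varphi_j(v)=\lambda\{u:u\prec_jv\},\qquad \Phi(v)=(\varphi_1(v),\varphi_2(v)).\]
In Section~\ref{sec:phi} we specify a set $L$ of leaves, with $\lambda(L)=1$, on which $\varphi_1$ and $\varphi_2$ are injective. Let $\varphi=\varphi_2\circ\varphi_1^{-1}$ on $\varphi_1(L)$, and $\varphi=0$ on the rest of $[0,1]$. Here is our main theorem.

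\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$ and let $\nu$ be any random permuton.
\begin{enumerate}
\item Almost surely, $\varphi$ is a measure-preserving Borel bijection between two subsets of $[0,1]$ of full measure. The random permuton $\mu=(\Id,\varphi)_*\Leb$ has the law of $\mu^{\alpha,\nu}$ if $\alpha<2$, and of $\mu^p$ if $\alpha=2$.
\item If $0<p<1$, then almost surely $\mu=\HH^1|_{\Graph(\varphi)}$.
\end{enumerate}
\end{theorem}

For $\alpha=2$, the first assertion is Maazoun's theorem in the language of trees. For $\alpha<2$ it proves his conjecture. The second assertion is new also for $\alpha=2$. Its hypothesis is necessary, since otherwise $\mu$ is the diagonal or the antidiagonal.

\subsection{Properties of the permuton}
The graph can often be replaced by the whole support.

\begin{theorem}\label{thm:length}
Let $\mu$ be one of the following random permutons:
\begin{enumerate}
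\item the Brownian separable permuton $\mu^p$, with $p\in(0,1)$;
\item the stable permuton $\mu^{\alpha,\nu}$, where $\alpha\in(1,2)$, $0<p<1$ and $\HH^\alpha(\supp\nu)=0$ almost surely;
\item the skew Brownian permuton $\mu_{\rho,q}$, with $(\rho,q)\in(-1,1)\times(0,1)$, or the meandric permuton.
\end{enumerate}
Then almost surely
\[\mu=\HH^1|_{\supp\mu},\qquad\text{and in particular}\qquad \HH^1(\supp\mu)=1.\]
\end{theorem}

Thus these permutons are determined by their supports, which are as short as \eqref{eq:lower} allows. Theorem~\ref{thm:sle} extends (3) to more general pairs of SLE curves.

The condition on $\supp\nu$ in (2) holds whenever $\nu$ avoids some pattern, as it does when it is a limit of permutations from a proper class. Indeed, by the Marcus--Tardos theorem \cite{MT}, $\nu$ then charges only $O(n)$ cells of the $n\times n$ grid. (That such supports have dimension $1$ is a result of Riera, see \cite{Maa}.)

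\begin{corollary}\label{cor:unrect}
In all cases of Theorem~\ref{thm:length}, almost surely, $\supp\mu$ meets every rectifiable curve in a set of length zero and is totally disconnected.
\end{corollary}

For a general $\nu$, the support may be much larger than the graph.

\begin{theorem}\label{thm:dim}
Let $\alpha\in(1,2)$, let $\nu$ be any random permuton, and let $d$ be the essential supremum of $\dim\supp\nu$. Almost surely,
\[\dim\supp\mu^{\alpha,\nu}=\max(1,d/\alpha).\]
\end{theorem}

For instance, the stable permutons simulated in \cite{BBFGMP} are driven by the uniform measure. Each is carried by a set of length $1$, but its support has dimension $2/\alpha>1$.

\subsection{Comments and perspectives}
The value $1$ comes from a single example. Let $\Diamond$ be the permuton which is uniform on the two segments
\[\big[(0,\tfrac12),(\tfrac12,0)\big]\qquad\text{and}\qquad\big[(\tfrac12,1),(1,\tfrac12)\big].\]
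It has mass $1$ and fits in a disc of diameter $1$. We show that near almost every point, at infinitely many scales, our permutons contain an approximate copy of $\Diamond$. A classical covering argument, in the spirit of the density theorems of \cite[Ch.~2]{Fal}, turns this into a bound on length.

The proof of Theorem~\ref{thm:main}(1) follows that of Maazoun. The operation performed at one branching point also appears in Stufler's Poisson--Dirichlet permutons \cite{Stu}. The proof of Theorem~\ref{thm:dim} adapts the method of Blumenthal and Getoor \cite{BG} for images of sets under stable processes.

For $\alpha<2$ and $0<p<1$, the identity $\mu=\HH^1|_{\supp\mu}$ holds if $d<\alpha$ and fails if $d>\alpha$. We leave one borderline case undecided: $d=\alpha$, with $\HH^\alpha(\supp\nu)>0$ with positive probability.

Section~\ref{sec:defs} gathers definitions and known facts. Sections~\ref{sec:phi} and~\ref{sec:length} prove the two parts of Theorem~\ref{thm:main}, and the latter also contains the proof of Corollary~\ref{cor:unrect}. Section~\ref{sec:supp} proves Theorem~\ref{thm:dim} and the first two cases of Theorem~\ref{thm:length}. Section~\ref{sec:sle} treats the third case.

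\section{Definitions}\label{sec:defs}
\subsection{Marginals of the stable permuton}
Let $t$ be a rooted plane tree with $k$ leaves, in which each internal vertex $v$ has $d_v\ge2$ children. Put
\[P_{\alpha,k}(t)=\frac{k!}{\prod_{i=1}^{k-1}(i\alpha-1)}\ \prod_{v\text{ internal}}\frac{(\alpha-1)\prod_{i=2}^{d_v-1}(i-\alpha)}{d_v!}.\]
This is a probability on such trees. For $\alpha=2$ it is uniform on binary trees.

Suppose that each internal vertex $v$ carries a label $\sigma_v\in\mathfrak S_{d_v}$. Move the $i$th child of each $v$ to position $\sigma_v(i)$. The new positions of the leaves form a permutation $\perm(t)\in\mathfrak S_k$.

\begin{definition}[\cite{BBFGMP}]\label{def:stable}
The law of $\mu^{\alpha,\nu}$ is specified by $\subperm_k(\mu^{\alpha,\nu})\overset d=\perm(t_k)$ for all $k$. Here $t_k$ has law $P_{\alpha,k}$ and, given its shape, its labels are independent with $\sigma_v\overset d=\subperm_{d_v}(\nu)$. For $\alpha=2$ this is the definition of $\mu^p$.
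\end{definition}

\subsection{A few facts about stable trees}
We use the following known results.
\begin{itemize}
\item[(T1)] \cite{DLG02,DLG05} The real tree $T$ is compact. The probability $\lambda$ has no atom, has full support and is carried by the leaves. The root has one branch. The set of branching points is countably infinite. Each of them has two branches if $\alpha=2$, and infinitely many if $\alpha<2$.
\item[(T2)] \cite[Thm.~3.3.3]{DLG02} Take the genealogical tree of $k$ independent $\lambda$-distributed leaves, and order the children of each vertex uniformly at random. The resulting plane tree has law $P_{\alpha,k}$.
\item[(T3)] \cite[Prop.~4 and Cor.~10]{HPW} Let $\ell$ be a $\lambda$-distributed leaf. Call \emph{spinal components} the connected components of $T\setminus[o,\ell]$; they are branches. Their ranked masses have the Poisson--Dirichlet law $\PD(1/\alpha,1-1/\alpha)$. Given the masses, the components, once rescaled, are independent copies of $T$. If $\alpha<2$, the relative masses of the components attached at each branching point of $[o,\ell]$ have law $\PD(1/\alpha,1/\alpha-1)$.
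\end{itemize}
For $\alpha=2$, the masses in (T3) are the excursion lengths of a Brownian bridge \cite{BP}.

Throughout, $(\ell_i)$ is an i.i.d.\ sample from $\lambda$. Branches are open and nonempty, so every point other than a leaf is an ancestor of some $\ell_i$. The $i$th term of a $\PD(1/\alpha,\theta)$ sequence is equivalent to a positive random multiple of $i^{-\alpha}$ \cite[Ch.~3]{Pit}. Hence, for $\alpha<2$, almost surely the ranked masses $m_1\ge m_2\ge\cdots$ of the branches at every branching point $b$ satisfy
\begin{equation}\label{eq:masses}
c_b\,i^{-\alpha}\le m_i\le c'_b\,i^{-\alpha}\qquad(i\ge1)
\end{equation}
for some $0<c_b\le c_b'<\infty$.

\section{The function $\varphi$}\label{sec:phi}
The relation $\prec_j$ is Borel, being a countable union of products of branches. So $\varphi_j$ is Borel.

Given the decorated tree, the $\prec_j$-rank of $\ell_1$ among $\ell_1,\dots,\ell_k$ is uniform by exchangeability. Divided by $k$, it converges to $\varphi_j(\ell_1)$ by the law of large numbers. Therefore $(\varphi_j)_*\lambda=\Leb$, and $\mu:=\Phi_*\lambda$ is a permuton.

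By a \emph{subtree} we mean a branch, or a set $T_v$ where $v$ is not a leaf. Let $A$ be a subtree. For each $j$, a leaf outside $A$ either precedes all the leaves of $A$ or follows them all. Let $a_j(A)$ be the mass of the leaves of the first kind, and set
\[I_j(A)=[a_j(A),a_j(A)+\lambda(A)],\qquad Q(A)=I_1(A)\times I_2(A).\]
For a permuton $\mu$, a \emph{block} is a closed axis-parallel square whose mass equals its side length, which we require to be positive.

\begin{lemma}\label{lem:squares}
Let $A,A'$ be subtrees.
\begin{enumerate}
\item The square $Q(A)$ is a block, and it contains $\Phi(v)$ for each leaf $v\in A$. If $A\cap A'=\emptyset$, then $I_j(A)$ and $I_j(A')$ have disjoint interiors.
\item If $A\subset A'$, then $Q(A)\subset Q(A')$, and corresponding corners are at distance at most $\delta=\sqrt2\,\lambda(A'\setminus A)$. For each leaf $v\in A'\setminus A$, the point $\Phi(v)$ is within $\delta$ of a corner of $Q(A)$ and within $\delta$ of a corner of $Q(A')$.
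\item For a branch $C$, the restriction of $\mu$ to $Q(C)$, once rescaled, is the permuton $\mu_C$ built from the rescaled decorated tree $C$.
\item For every leaf $v$, the point $\Phi(v)$ lies in arbitrarily small blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
For a leaf $v\in A$ we have $\varphi_j(v)=a_j(A)+\lambda\{u\in A:u\prec_jv\}$. For a leaf $v\notin A$, the value $\varphi_j(v)$ is not interior to $I_j(A)$. These two observations give (1)--(3). For (4), take the blocks $Q(T_u)$ as $u$ tends to $v$ along $[o,v)$. Their sides decrease to $\lambda(\{v\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $L$ be the set of leaves $v$ such that, for $j=1,2$, $\varphi_j(v)$ is not an endpoint of $I_j(C)$ for any branch $C$ at a branching point. There are countably many such endpoints, so $\lambda(L)=1$. By Lemma~\ref{lem:squares}(1), both $\varphi_j$ are injective on $L$. By the Lusin--Souslin theorem, the sets $\varphi_j(L)$ are Borel and the inverse maps are Borel. This proves the claims on $\varphi$, and shows that $(\Id,\varphi)_*\Leb=\Phi_*\lambda=\mu$.

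The map $\varphi_j$ is nondecreasing for $\prec_j$, and the $\varphi_j(\ell_i)$ are almost surely distinct. So the pattern $\sigma_k$ of $\Phi(\ell_1),\dots,\Phi(\ell_k)$ is the permutation that compares $\prec_1$ and $\prec_2$ on $\ell_1,\dots,\ell_k$. It is a measurable function of the genealogical tree of these leaves and of finitely many marks. Since $\sigma_k$ converges almost surely to $\mu$ \cite{HKMRS}, $\mu$ is measurable.

It remains to identify the law of $\sigma_k$. Condition on $T$ and on the sample. Distinct internal vertices of the genealogical tree correspond to distinct branching points, so their marks are independent. At a vertex with $n$ children, the $n$ relevant marks are i.i.d.\ given $\nu_b$. By exchangeability, their first coordinates order the children uniformly, and this order is independent of the pattern of the marks. That pattern has the law of $\subperm_n(\nu)$. By (T2), $\sigma_k$ has the law required by Definition~\ref{def:stable}.
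\end{proof}

\section{The length of the permuton}\label{sec:length}
\subsection{A deterministic criterion}
Let $\mu$ be a permuton and $0<\eps<1/2$. A closed axis-parallel square of side $r>0$ is \emph{$\eps$-round} if the concentric open disc of diameter $(1+\eps)r$ has mass greater than $(1-\eps)r$. We say that $\mu$ is \emph{round} if, for every $\eps$, $\mu$-almost every point lies in arbitrarily small $\eps$-round squares. It suffices to check this along a sequence $\eps\to0$.

\begin{lemma}\label{lem:cover}
Let $\mu$ be a permuton.
\begin{enumerate}
\item Let $\Lambda$ be the set of points that lie in arbitrarily small blocks. Then $\HH^1(A\cap\Lambda)\le20\mu(A)$ for every Borel set $A$.
\item Suppose that $\mu$ is round. Let $S$ be a Borel set with $\mu(S)=1$, all of whose $\mu$-null Borel subsets have length zero. Then $\mu=\HH^1|_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the $5r$-covering lemma: any family of closed balls of bounded radii has a countable disjoint subfamily whose five-fold enlargements cover all the balls.

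(1) Let $O\supset A$ be open and let $\delta>0$. Each $z\in A\cap\Lambda$ lies in a block of side $r<\delta$ such that $B(z,2r)\subset O$. This ball contains the block, so it has mass at least $r$. The covering lemma gives a cover of $A\cap\Lambda$ by balls of diameters $20r_i$ with $\sum r_i\le\mu(O)$. Let $\delta\to0$ and use the outer regularity of $\mu$.

(2) Fix $\eps$ and an open set $O$. Almost every $z\in O$ lies in an $\eps$-round square of side $r<\eps$ such that $B(z,2r)\subset O$. The closure $D$ of the associated disc is contained in $B(z,2r)$, and
\[\mu(B(z,10r))\le20r\le40\mu(D).\]
By the covering lemma, $O$ contains finitely many disjoint such discs of total mass at least $\mu(O)/50$.

Start from $O=\mathbb R^2$, remove these discs, and repeat in the open set that remains. We obtain disjoint discs of total mass $1$. Their diameters are at most $2\eps$, and add up to at most $(1+\eps)/(1-\eps)$.

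Let $E$ be the intersection, along a sequence $\eps\to0$, of the unions of these discs. Then $\mu(E)=1$ and $\HH^1(E)\le1$. By \eqref{eq:lower}, $\HH^1|_E=\mu$. Finally, for Borel $A\subset S$, the set $A\setminus E$ is $\mu$-null, so $\HH^1(A)=\HH^1(A\cap E)=\mu(A)$.
\end{proof}

\subsection{Round squares in the stable permuton}
We return to the permuton $\mu=\Phi_*\lambda$ of Section~\ref{sec:phi}, and assume $0<p<1$. For permutons $\mu_1,\mu_2$, let $\mu_1\oplus\mu_2$ be obtained by placing half-size copies of them in the lower left and upper right quarters of the square. Define $\mu_1\ominus\mu_2$ likewise with the upper left and lower right quarters.

\begin{lemma}\label{lem:diamond}
The permuton $\Diamond$ belongs to the topological support $\mathcal S$ of the law of $\mu$.
\end{lemma}
\begin{proof}
We first show that $\mathcal S$ is stable under $\oplus$ and $\ominus$. Let $\mu_1,\mu_2\in\mathcal S$ and $\delta>0$. Let $C,C'$ be the two heaviest spinal components.

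In the stick-breaking description of the Poisson--Dirichlet law, the independent Beta variables have full support. So, with positive probability, both $\lambda(C)$ and $\lambda(C')$ exceed $1/2-\delta$. Given the masses, $\mu_C$ and $\mu_{C'}$ are independent copies of $\mu$ by (T3). They fall in prescribed neighbourhoods of $\mu_1$ and $\mu_2$ with positive probability.

The relative position of $C$ and $C'$ is decided by two marks at a point of $[o,\ell]$. Given $T$, $\ell$ and the decorations inside $C$ and $C'$, the branch $C$ precedes $C'$ in both orders with probability $p/2>0$. In that case $Q(C)$ and $Q(C')$ are within $O(\delta)$ of the lower left and upper right quarters. Hence $\mu_1\oplus\mu_2\in\mathcal S$. The same argument, with $(1-p)/2$ in place of $p/2$, gives $\mu_1\ominus\mu_2\in\mathcal S$.

Now start from any element of $\mathcal S$ and iterate $\mu_1\mapsto\mu_1\ominus\mu_1$. The iterates converge to the antidiagonal permuton $\Delta$. As $\mathcal S$ is closed, it contains $\Delta$, and hence $\Delta\oplus\Delta=\Diamond$.
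\end{proof}

\begin{proposition}\label{prop:round}
Almost surely, $\mu$ is round.
\end{proposition}
\begin{proof}
Fix $\eps$. The permutons for which $[0,1]^2$ is $\eps$-round form a weakly open set containing $\Diamond$. By Lemma~\ref{lem:diamond}, $\mu$ belongs to this set with some probability $\beta>0$. Call a branch $C$ \emph{good} if $\mu_C$ belongs to it. The block $Q(C)$ is then $\eps$-round.

Let $\mathcal G_1$ be the family of spinal components of $T$. Let $\mathcal G_{n+1}$ consist of the spinal components of the members of $\mathcal G_n$, with a new independent leaf in each. By (T3) and induction:
\begin{itemize}
\item the masses in $\mathcal G_n$ add up to $1$;
\item $\E\sum_{C\in\mathcal G_n}\lambda(C)^2=\theta^n$ for some $\theta<1$;
\item given the masses in the first $n$ generations, the members of $\mathcal G_n$ are independently good with probability $\beta$.
\end{itemize}
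In particular the intervals $I_1(C)$, $C\in\mathcal G_n$, partition $[0,1]$ up to a null set, and their maximal length tends to $0$ almost surely.

Let $W_n$ be the union of the $I_1(C)$ over the good $C\in\mathcal G_n$. Fix $A\in\mathcal G_k$, specified by its successive ranks in mass. For $n\ge k$, a conditional variance computation gives
\[\E\Big[\big(\Leb(W_n\cap I_1(A))-\beta\lambda(A)\big)^2\Big]\le\theta^n.\]
So $\Leb(W_n\cap I_1(A))\to\beta\lambda(A)$ almost surely. By Fatou's lemma, $W=\limsup W_n$ fills a proportion at least $\beta$ of $I_1(A)$, for every $A$ in every generation. Lebesgue's density theorem forces $\Leb(W)=1$.

For almost every $x\in I_1(C)$ we have $(x,\varphi(x))\in Q(C)$. Thus $\mu$-almost every point lies in arbitrarily small $\eps$-round squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The graph of $\varphi$ is the union of $\Phi(L)$ and of a Lebesgue-null subset of the horizontal axis. By Lemma~\ref{lem:squares}(4), $\Phi(L)\subset\Lambda$. By Lemma~\ref{lem:cover}(1), $\mu$-null subsets of the graph have length zero. Proposition~\ref{prop:round} and Lemma~\ref{lem:cover}(2) finish the proof.
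\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unrect}, given Theorem~\ref{thm:length}]
Up to a set of length zero, a rectifiable curve is covered by countably many $C^1$ arcs. After subdividing, we may assume that on each arc one of the two coordinates has derivative at most $3/4$ in absolute value with respect to arclength. Let $A$ be the intersection of such an arc with $\supp\mu$, and $A'$ its projection on that coordinate. Then
\[\HH^1(A)=\mu(A)\le\Leb(A')\le\tfrac34\HH^1(A),\]
so $\HH^1(A)=0$. A connected component of $\supp\mu$ with more than one point would be a continuum of finite length. It would contain a nontrivial rectifiable arc \cite[\S3.2]{Fal}, which is impossible.
\end{proof}

\section{The support of the permuton}\label{sec:supp}
In this section $\mu=\Phi_*\lambda$, and $p$ is arbitrary. Let $\Gamma$ be the set of corners of the squares $Q(A)$, over all subtrees $A$.

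When $\alpha<2$, we also need one set for each branching point $b$. Let $C_i$ be the branches at $b$, ranked by mass, with masses $m_i$ and marks $(X_i^1,X_i^2)$. Put
\[F_j(x)=a_j(T_b)+\sum_{i:\,X_i^j<x}m_i.\]
The square $Q(C_i)$ has lower left corner $(F_1(X_i^1),F_2(X_i^2))$. Define
\[K_b=\bigcup_{(x,y)\in\supp\nu_b}\{F_1(x),F_1(x+)\}\times\{F_2(y),F_2(y+)\}.\]
When $\alpha=2$, set $K_b=\emptyset$.

\begin{proposition}\label{prop:structure}
Almost surely, $\supp\mu\subset\Lambda\cup\Gamma\cup\bigcup_bK_b$, and $\HH^1(\Gamma)=0$.
\end{proposition}
\begin{proof}
Let $z\in\supp\mu$. There are leaves $v_n$ with $\Phi(v_n)\to z$. By compactness we may assume that $v_n\to v\in T$.

If $v$ is a leaf, then for each $u\in[o,v)$ we have $v_n\in T_u$ eventually. So $z\in Q(T_u)$ for all such $u$, and $z\in\Lambda$. If $v$ is not a leaf, then along a subsequence one of three cases occurs.

\emph{Case 1: no $v_n$ is in $T_v$.} For $u\in[o,v)$, eventually $v_n\in T_u\setminus T_v$. Moreover $\lambda(T_u\setminus T_v)\to0$ as $u\to v$. By Lemma~\ref{lem:squares}(2), $z$ is a corner of $Q(T_v)$.

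\emph{Case 2: all $v_n$ are in the same branch $C$ at $v$.} Fix $w\in C$. For $u\in(v,w)$, eventually $v_n\in C\setminus T_u$. As $u\to v$, the sets $T_u$ increase to $C$. By Lemma~\ref{lem:squares}(2), $z$ is a corner of $Q(C)$.

\emph{Case 3: the $v_n$ are in distinct branches at $v$.} Then $\alpha<2$ and $v$ is a branching point. The masses of these branches tend to $0$. Along a further subsequence their marks converge to some $(x,y)\in\supp\nu_v$. Hence $z\in K_v$.

We turn to $\Gamma$. Apart from countably many, each square $Q(A)$ is of the form $Q(T_v)$ with $v\in[o,\ell_i)$ for some $i$. Fix $i$. By Lemma~\ref{lem:squares}(2), each corner of $Q(T_v)$ is a $\sqrt2$-Lipschitz function of the number $\lambda(T_v)$. This number is the total mass of the components of $T\setminus[o,\ell_i]$ attached on $[v,\ell_i]$. As a function of $v$ it is monotone, with values in $[0,1]$, and its jumps add up to $1$. Its range is therefore Lebesgue-null, and $\HH^1(\Gamma)=0$.
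\end{proof}

For the next two lemmas, let $\alpha<2$ and fix a branching point $b$. We condition on $T$ and $\nu_b$. The masses $m_i$ are then deterministic and satisfy \eqref{eq:masses}. For each $j$, the $X_i^j$ are i.i.d.\ uniform. The constant $c$ may depend on $\alpha$, $s$ and the constants in \eqref{eq:masses}, and may change from line to line.

\begin{lemma}\label{lem:upper}
If $s>0$ and $\HH^{\alpha s}(\supp\nu_b)=0$, then $\HH^s(K_b)=0$ almost surely.
\end{lemma}
\begin{proof}
Let $I$ be a closed interval of length $r\le1$. Set
\[N=\#\{i\le1/r:X_i^j\in I\},\qquad R=\sum_{i>1/r}m_i\mathbf 1_{\{X_i^j\in I\}}.\]
Once the $N$ large jumps are removed, the values $F_j(x)$ and $F_j(x+)$ for $x\in I$ lie in $N+1$ intervals of total length at most $R$. So they are covered by at most
\[n_j(I)=1+N+Rr^{-\alpha}=1+\sum_iw_i\mathbf 1_{\{X_i^j\in I\}}\]
intervals of length $r^\alpha$. Here $w_i=1$ for $i\le1/r$, and $w_i=m_ir^{-\alpha}$ otherwise. By \eqref{eq:masses}, $w_i\le c$ and $\sum w_i\le c/r$. The indicators are independent with means at most $r$, so $\E[n_j(I)^2]\le c$.

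Consider a square $I\times I'$ of side $r$. The part of $K_b$ that comes from it is covered by at most $n_1(I)n_2(I')$ squares of side $r^\alpha$. By the Cauchy--Schwarz inequality, this number has expectation at most $c$.

A cover of $\supp\nu_b$ by squares of sides $r_k$ thus yields a cover $(U_l)$ of $K_b$ with
\[\E\sum_l(\diam U_l)^s\le c\sum_kr_k^{\alpha s}.\]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:lowerdim}
Almost surely, $\dim\supp\mu\ge\frac1\alpha\dim\supp\nu_b$.
\end{lemma}
\begin{proof}
Let $0<\alpha s<\dim\supp\nu_b$. By Frostman's lemma, $\supp\nu_b$ carries a probability $\omega$ of finite $\alpha s$-energy. Put $\Psi(x,y)=(F_1(x),F_2(y))$.

Since the $X_i^j$ are uniform, almost surely $F_1$ is continuous at $x$ and $F_2$ is continuous at $y$ for $\omega$-almost every $(x,y)$. Almost surely, each neighbourhood of each point of $\supp\nu_b$ contains infinitely many marks. Each block $Q(C_i)$ meets $\supp\mu$, and $m_i\to0$. It follows that $\Psi_*\omega$ is carried by $\supp\mu$.

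Take $z\ne z'$ in the unit square. For some $j$, their $j$th coordinates differ by $r\ge|z-z'|/\sqrt2$. The first index $J$ such that $X_J^j$ falls strictly between these coordinates is geometric with parameter $r$. We have $|\Psi(z)-\Psi(z')|\ge m_J$, so by \eqref{eq:masses},
\[\E\,|\Psi(z)-\Psi(z')|^{-s}\le c\,\E[J^{\alpha s}]\le c\,|z-z'|^{-\alpha s}.\]
Thus $\Psi_*\omega$ has finite $s$-energy almost surely, and $\dim\supp\mu\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:cover}(1), $\Lambda$ has finite length. Proposition~\ref{prop:structure} and Lemma~\ref{lem:upper} give
\[\dim\supp\mu\le\max\Big(1,\ \frac1\alpha\sup_b\dim\supp\nu_b\Big).\]
The reverse inequality follows from \eqref{eq:lower} and Lemma~\ref{lem:lowerdim}. The $\nu_b$ are infinitely many independent copies of $\nu$, so the supremum is $d$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}, cases (1) and (2)]
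In case (1), take $\alpha=2$, and let $\nu$ be the diagonal with probability $p$ and the antidiagonal otherwise. The sets $K_b$ are then empty. In case (2) they have length zero, by Lemma~\ref{lem:upper} with $s=1$.

In both cases, Proposition~\ref{prop:structure} and Lemma~\ref{lem:cover}(1) show that $\mu$-null subsets of $\supp\mu$ have length zero. We conclude with Proposition~\ref{prop:round} and Lemma~\ref{lem:cover}(2).
\end{proof}

\section{Skew Brownian and meandric permutons}\label{sec:sle}
\subsection{Permutons from two curves}
We work in the setting of \cite[\S1.2]{BGS}. Fix $\gamma\in(0,2)$ and $\kappa_1,\kappa_2>4$. Let $m$ be the area measure on $\C$ of a unit-area $\gamma$-quantum sphere with its marked point at $\infty$. It has no atom and has full support.

Let $(\eta_1,\eta_2)$ be a coupling of whole-plane space-filling $\mathrm{SLE}_{\kappa_1}$ and $\mathrm{SLE}_{\kappa_2}$ curves from $\infty$ to $\infty$. Modulo parametrization, the pair is independent of $m$. We parametrize both curves by $m$-mass, so that they are continuous from $[0,1]$ to $\C\cup\{\infty\}$ and push $\Leb$ to $m$. We use three known facts.
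\begin{itemize}
\item[(S1)] \cite{MS} Each fixed point of $\C$ is almost surely visited exactly once by $\eta_j$.
\item[(S2)] \cite[Prop.~3.4 and Rem.~3.9]{GHM} Fix a bounded set. Outside an event of probability $O(\delta^k)$ for every $k$, each segment of $\eta_j$ in that set with diameter at least $1$ contains a disc of radius $\delta$.
\item[(S3)] \cite[Thm.~1.1]{AHS} Send two independent $m$-distributed points to $0$ and $1$ by a complex affine map. The law of $m$ is then absolutely continuous with respect to that of $fM/\int f\,dM$. Here $M$ is the $\gamma$-multiplicative chaos of a whole-plane Gaussian free field $h$, and $f$ is deterministic, continuous and positive on $\C\setminus\{0,1\}$.
\end{itemize}
By (S1) and independence, the set $R$ of points visited exactly once by both curves has $m(R)=1$. For $z\in R$, let $\Phi(z)=(\eta_1^{-1}(z),\eta_2^{-1}(z))$. The permuton associated with the curves is $\mu=\Phi_*m$.

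\begin{theorem}\label{thm:sle}
Assume the following.
\begin{itemize}
\item[(A1)] The law of $(\eta_1,\eta_2)$ modulo parametrization is invariant under all maps $z\mapsto az+b$ with $a\in\C\setminus\{0\}$ and $b\in\C$.
\item[(A2)] Almost surely, $\mu$ is neither the diagonal nor the antidiagonal.
\end{itemize}
Then $\mu=\HH^1|_{\supp\mu}$ almost surely.
\end{theorem}

This contains Theorem~\ref{thm:length}(3). Indeed, the meandric permuton is defined from two independent $\mathrm{SLE}_8$ curves. The skew Brownian permutons with $\rho<1$ come from two space-filling counterflow lines of one whole-plane free field, independent of $m$ \cite[Thm.~1.17]{Bor}. In both cases (A1) follows from the affine invariance of the whole-plane free field of imaginary geometry \cite{MS}. In both cases, permutations converging to $\mu$ have only sublinear monotone subsequences \cite[\S1.5.1]{BGS}, which gives (A2).

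By (A1), we may use the embedding of (S3) without changing the law of $\mu$, the curves remaining independent of $m$. Theorem~\ref{thm:sle} then follows from Lemma~\ref{lem:cover}(2) and the two propositions below.

\subsection{Null sets have length zero}
\begin{proposition}
Almost surely, every $\mu$-null Borel subset of $\supp\mu$ has length zero.
\end{proposition}
\begin{proof}
Let $Z=\{(s,t)\in(0,1)^2:\eta_1(s)=\eta_2(t)\}$, and put $\psi(s,t)=\eta_1(s)$ on $Z$. By continuity, $\supp\mu$ is contained in the union of $Z$ and the four corners of the square.

For a closed dyadic square $S\subset\C$ of side $2^{-n}$, let $S^*$ be the concentric open square of triple side. A \emph{crossing} of $\eta_j$ is a connected component of $\eta_j^{-1}(S^*)$ that meets $\eta_j^{-1}(S)$. The crossings of $\eta_j$ are disjoint time intervals of total length at most $m(S^*)$. Let $N(S)$ be the total number of crossings of the two curves.

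The image of a crossing has diameter at least $2^{-n}$. By (S1), the images of distinct crossings of one curve overlap in zero area. By (S2) and scaling, $\Pb(N(S)>18\delta^{-2})=O(\delta^k)$ for every $k$. Hence $\E[N(S)^2]$ is finite, and by (A1) it does not depend on $S$.

Set $\Xi_n=\sum_SN(S)^2m(S^*)$, the sum being over dyadic squares of side $2^{-n}$. Each point lies in at most nine of the $S^*$, and $N(S)$ is independent of $m$. So $\E\,\Xi_n$ is bounded. By Fatou's lemma, $\Xi=\liminf\Xi_n$ is finite almost surely.

Let $O\subset\C$ be open and $K\subset O$ compact. For large $n$, each $S$ that meets $K$ satisfies $S^*\subset O$. The set $\psi^{-1}(S)$ is covered by the rectangles $I\times J$, where $I$ is a crossing of $\eta_1$ and $J$ is a crossing of $\eta_2$. Their diameters are at most $|I|+|J|$, and so add up to at most $N(S)m(S^*)$. By the Cauchy--Schwarz inequality, the resulting cover of $\psi^{-1}(K)$ has total diameter at most
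\[\sum_{S:\,S^*\subset O}N(S)\,m(S^*)\le\big(9\,\Xi_n\,m(O)\big)^{1/2}.\]
Its mesh is at most $2\max_Sm(S^*)$, which tends to $0$. Letting $n\to\infty$ and then $K\uparrow O$, we get
\[\HH^1(\psi^{-1}(O))\le3\sqrt{\Xi\,m(O)}\]
simultaneously for all open sets $O$. Thus the preimage under $\psi$ of any $m$-null set has length zero. If $A\subset Z$ is $\mu$-null, then $\psi(A)\subset\Phi^{-1}(A)\cup(\C\setminus R)$ is $m$-null, and the claim follows.
\end{proof}

\subsection{Round squares}
\begin{proposition}
Almost surely, $\mu$ is round.
\end{proposition}
\begin{proof}
Fix $\eps$. Choose $n\ge1$ and $\delta>0$ with $\sqrt2(\frac1{4n}+\delta)<\eps/2$. A \emph{configuration} is a sequence $c=(D_1,\dots,D_{2n})$ of open discs in the unit disc $\D$, with disjoint closures and rational centres and radii. For $A\subset\C$, write $A^{z,k}=z+2^{-k}A$.

We say that a curve visits $A$ \emph{before} $A'$ if all its visits to $A$ precede all its visits to $A'$. The configuration $c$ is \emph{ordered at $(z,k)$} if the following hold.
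\begin{itemize}
\item[(O1)] For $j=1,2$, some time interval $I_j$ contains all visits of $\eta_j$ to $z$ and to the $D_i^{z,k}$, and satisfies $\eta_j(I_j)\subset\D^{z,k}$.
\item[(O2)] The curve $\eta_1$ visits the $D_i^{z,k}$ in the order $1,\dots,2n$. The curve $\eta_2$ visits them in the order $n,\dots,1,2n,\dots,n+1$.
\end{itemize}
This does not depend on the parametrization. The configuration is \emph{$\delta$-balanced at $(z,k)$} for a measure $m'$ if
\[m'(D_i^{z,k})>\frac{1-\delta}{2n}\,m'(\D^{z,k})\qquad\text{for all }i.\]

\emph{Step 1: an ordered and balanced configuration gives a round square.} Let $z\in R$, and suppose that $c$ is ordered and $\delta$-balanced for $m$ at $(z,k)$. Put $r=m(\D^{z,k})$. By (O1), $|I_j|\le r$. So the square $Q$ of side $r$ with lower left corner $(\inf I_1,\inf I_2)$ contains $I_1\times I_2$, and in particular $\Phi(z)$.

Rescale $Q$ to the unit square. Each curve spends rescaled time more than $(1-\delta)/(2n)$ in each disc. Hence its visits to the $l$th disc in its own order occur at rescaled times in
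\[\Big[\frac{l-1}{2n}-\delta,\ \frac l{2n}+\delta\Big].\]
By (O2), $\Phi$ therefore maps $R\cap D_i^{z,k}$ to within $\sqrt2(\frac1{4n}+\delta)$ of the point
\[\Big(\frac{i-1/2}{2n},\ \frac{\sigma(i)-1/2}{2n}\Big),\qquad \sigma=(n,\dots,1,2n,\dots,n+1).\]
This point lies on $\supp\Diamond$, hence in the disc inscribed in the unit square. The discs $D_i^{z,k}$ have total mass more than $(1-\eps)r$, so $Q$ is $\eps$-round.

\emph{Step 2: for fixed $z$, almost surely some configuration is ordered at $(z,k)$ for infinitely many $k$.} Call a pair of disjoint discs an \emph{ascent} if both curves visit the first before the second. Call it a \emph{descent} if the two curves visit them in opposite orders.

If $w$ is visited only once by a curve, then by compactness the visits to a small disc around $w$ occur in a small time interval. By (A2), there are two points of $R$ whose images under $\Phi$ have pattern $12$, and two with pattern $21$. So almost surely $\C$ contains both an ascent and a descent.

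By (A1), the probability that an open disc contains both does not depend on the disc. Letting the radius tend to infinity shows that it equals $1$. Thus almost surely every nonempty open set contains an ascent and a descent.

By (S1) and the same compactness remark, $z$ has a neighbourhood $O\subset\D^{z,0}$ all of whose visits by $\eta_j$ lie in a time interval mapped into $\D^{z,0}$, for $j=1,2$. Choose an ascent in $O$. In each of its two discs, choose a descent, then a descent inside the second disc of that descent, and so on. This produces $n$ discs in each, visited in opposite orders by the two curves. Shrinking these $2n$ discs gives a configuration ordered at $(z,0)$.

For each $c$, the indicators of the events that $c$ is ordered at $(z,k)$ form a stationary sequence in $k$, by (A1). There are countably many configurations, so Poincar\'e's recurrence theorem gives the claim.

\emph{Step 3: balancing along prescribed scales.} Fix $z$, a configuration $c$ and a deterministic infinite set $\mathcal K\subset\mathbb N$. Let $M_z=|\cdot-z|^{-\gamma^2}M$, which is locally finite since $\gamma<2$. Let $H_k$ be the event that $c$ is $\delta/2$-balanced at $(z,k)$ for $M_z$. We claim that almost surely $H_k$ occurs for infinitely many $k\in\mathcal K$.

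First, $\Pb(H_0)>0$. Take nonzero smooth functions $u_i\ge0$ with compact support in $D_i^{z,0}$. The map $t\mapsto\int_{D_i^{z,0}}e^{\gamma tu_i}dM_z$ is continuous and increases to infinity. So adding a suitable $\sum t_iu_i$ to $h$ makes the $2n$ masses equal and arbitrarily large, without changing the measure elsewhere. Balance is an open condition, so rational $t_i$ suffice. Hence, for some deterministic $(t_i)$, the field $h+\sum t_iu_i$ satisfies $H_0$ with positive probability. By the Cameron--Martin theorem, so does $h$.

The events $H_k$ depend only on $h$ modulo constants, and are the images of $H_0$ under the dilations about $z$. These dilations preserve the law of $h$ modulo constants. They are also mixing. Indeed the field is Gaussian, and for test functions $u,u'$ of mean zero,
\[\iint\log|x-z-2^{-k}y|\,u(x)\,u'(y)\,dx\,dy\longrightarrow0.\]
Let $A$ be the event that no $H_k$ with $k\in\mathcal K$ and $k\ge k_0$ occurs. Along $\mathcal K$ we get $0=\lim\Pb(A\cap H_k)=\Pb(A)\Pb(H_0)$. So $\Pb(A)=0$, which proves the claim.

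If $g$ is continuous and positive near $z$, then for large $k$ the event $H_k$ implies that $c$ is $\delta$-balanced at $(z,k)$ for $gM_z$.

\emph{Step 4: conclusion.} Condition on the curves modulo parametrization, and take $h$ independent of them. Call $z$ \emph{bad} for a measure if there are only finitely many $k$ for which some configuration is both ordered and $\delta$-balanced at $(z,k)$.

By Step 2 and Fubini's theorem, for Lebesgue-almost every $z$ some configuration is ordered at an infinite set of scales. This set is now deterministic. Let $G(z,w)$ be the covariance of $h$, which is $-\log|z-w|$ plus a continuous function. Girsanov's formula for multiplicative chaos gives
\[\E\,M\{z:z\text{ is bad for }fM\}=\int\Pb\big(z\text{ is bad for }fe^{\gamma^2G(z,\cdot)}M\big)\,\E[M](dz).\]
The measure $\E[M]$ is absolutely continuous. For $z\notin\{0,1\}$, the measure $fe^{\gamma^2G(z,\cdot)}M$ has the form $gM_z$ considered in Step 3. So the integral vanishes.

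By (S3), almost surely $m$-almost no point is bad for $m$. Since $m(\D^{z,k})\to0$, Step 1 shows that $\mu$-almost every point lies in arbitrarily small $\eps$-round squares.
\end{proof}

\end{document}
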